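\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theononumber}{Theorem}
\newtheorem*{conjnonumber}{Conjecture}

\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\title{Free differential Galois groups via small residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

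\begin{document}

\begin{abstract}
We give a short proof of Matzat's freeness conjecture for the rational function field over a countable algebraically closed field of characteristic zero. This includes the case of countably infinite transcendence degree, due to Bachmayr, Harbater, Hartmann and Wibmer. We solve differential embedding problems by adding simple poles with small residues to a differential equation. Neither patching nor specialization of differential equations is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof, for countable fields of constants, of the following conjecture on the differential field $(k(x),d/dx)$:

\begin{conjnonumber}[Matzat]
For every algebraically closed field $k$ of characteristic zero, $k(x)$ has an absolute differential Galois group that is free, as a proalgebraic group, on $|k|$ generators.
\end{conjnonumber}

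The first case to be settled was that of countably infinite transcendence degree over $\QQ$. It is the main theorem of Bachmayr, Harbater, Hartmann and Wibmer in \cite[Theorem~3.10]{BHHW21a}. Our argument makes no use of the transcendence degree, so it also covers fields such as $\overline{\QQ}$ (see Theorem~\ref{theo: Matzat}):

\begin{theononumber}
Matzat's conjecture holds whenever $k$ is countable.
\end{theononumber}

As in \cite{BHHW21a}, a back-and-forth argument reduces freeness to the solvability of embedding problems of finite type. We include a proof of this criterion (Corollary~\ref{cor: criterion}). The substance lies in solving the embedding problems (see Theorem~\ref{theo: embedding}):

\begin{theononumber}
If $k$ is an algebraically closed subfield of $\C$, then all differential embedding problems of finite type over $k(x)$ have proper solutions.
\end{theononumber}

Both statements are known, and our contribution is the proof. In \cite{BHHW21a} the solutions are taken from \cite{BHHP21}. That result combines differential torsors and a reduction to split problems (\cite{BHHW18}), patching over Laurent series fields (\cite{BHH18}), and descent to a finitely generated field of constants, which is then embedded into $k$. Over $\C$, embedding problems were solved by analytic patching of differential torsors in \cite{BHHW18}. The conjecture for uncountable $k$, which we do not treat, was proved by patching in \cite{BHHW21b}. Feng and Wibmer (\cite{FW22}) deduced the remaining cases from the earlier ones, using a specialization theorem that rests on the ideas of Hrushovski's algorithm and on a variant of N\'eron's specialization theorem. The regular singular analogs in \cite{SW25} and \cite{BW26} also rely on that theorem.

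Our proof starts from an observation about the equation
\[
\de(y)=\eps\Big(\frac{R_1}{x-a_1}+\dots+\frac{R_d}{x-a_d}\Big)y,
\]
where the matrices $R_j$ are linearly independent. Its monodromy around $a_j$ is $I+2\pi i\eps R_j+O(\eps^2)$, so for small $\eps\neq0$ the $d$ monodromy matrices have linearly independent logarithms. If $1/\eps$ avoids a certain finite dimensional $\QQ$-vector space, these logarithms lie in the Lie algebra of the differential Galois group, which therefore has dimension at least $d$. Such an $\eps$ can be found in $k$ itself, so there is nothing to descend or to specialize.

An embedding problem $G\twoheadrightarrow H$ with kernel $N$ is then solved in three steps. First we solve the finite embedding problem $G/G^0\twoheadrightarrow H/H^0$ of ordinary Galois theory. Next we lift to an equation whose differential Galois group is a subgroup of $G$ mapping onto both $H$ and $G/G^0$. Finally we add $\dim N$ poles as above. The resulting group has the dimension of $G$ and meets every component, so it is $G$. Apart from textbook facts on Picard-Vessiot theory, algebraic groups and linear differential equations, we quote two classical results from the ordinary Galois theory of $k(x)$. These are Riemann's existence theorem for finite covers and Springer's theorem on lifting Galois cocycles; both are stated in Section~\ref{subsec: classical}.

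Several ingredients come from earlier work. The back-and-forth argument is due to Iwasawa (\cite{Iwa53}) for profinite groups and to Wibmer (\cite[Corollary~3.43]{Wib20}) for proalgebraic groups. The first step is the classical argument behind Douady's theorem (\cite{Dou64}). The second step is a matrix form of the idea behind the reduction to split problems in \cite[Proposition~3.6]{BHHW18}. Working with logarithmic derivatives in Lie algebras goes back to Kovacic (\cite{Kov69}); see \cite{Obe03} for embedding problems for connected groups and \cite{Hrt05} for the inverse problem. Local conditions at chosen points were used to realize semisimple groups in \cite{CMS05}. The expansion of monodromy in terms of residues is classical (\cite{LD53}). To our knowledge, what is new is the use of this expansion in Proposition~\ref{prop: enlarge}, which treats all connected kernels at once by counting dimensions.

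\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero, and algebraic groups are linear.

\subsection{Proalgebraic groups}

A \emph{proalgebraic group} is an affine group scheme $\Gamma$ over $k$. Its coordinate ring $k[\Gamma]$ is spanned by the matrix coefficients of the morphisms $\Gamma\to\Gl_n$, and it is the directed union of its finitely generated Hopf subalgebras. An \emph{epimorphism} is a morphism that is injective on coordinate rings. Epimorphisms are surjective on $k$-points, and morphisms are determined by their effect on $k$-points.

The \emph{free proalgebraic group} on a set $X$ (\cite[Definition~2.18]{Wib20}) is a proalgebraic group $\Phi$ with a map $X\to\Phi(k)$. It is characterized as follows: for every algebraic group $G$, restriction to $X$ is a bijection from the morphisms $\Phi\to G$ to the maps $X\to G(k)$ that send all but finitely many elements to $1$.

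We say that $\Gamma$ has the \emph{embedding property} if for all epimorphisms $\alpha\colon G\twoheadrightarrow H$ and $\beta\colon\Gamma\twoheadrightarrow H$, with $G$ algebraic, there is an epimorphism $\rho\colon\Gamma\twoheadrightarrow G$ with $\alpha\rho=\beta$. Such a $\rho$ is a \emph{proper solution}. Any morphism $\rho$ with $\alpha\rho=\beta$ is a \emph{weak solution}.

\begin{prop}[Iwasawa, Wibmer]\label{prop: Iwasawa}
Suppose that $k$ and $\dim_k k[\Gamma]$ are countable. Then $\Gamma$ is free on a countably infinite set if and only if it has the embedding property.
\end{prop}

\begin{proof}
We first recall why every algebraic group $N$ has a finitely generated dense subgroup. Among the closures of finitely generated subgroups of $N(k)$, let $M$ have the largest dimension. Adjoining one more generator does not change $M^0$. Hence $M^0$ is normal in $N$ and all $k$-points of $N/M^0$ have finite order. So $N/M^0$ contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$ and is therefore finite. It remains to adjoin coset representatives.

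Let $\Phi$ be free on a countably infinite set $X$, and let $\alpha\colon G\twoheadrightarrow H$ and $\beta\colon\Phi\twoheadrightarrow H$ be given. Send each of the finitely many $\xi\in X$ with $\beta(\xi)\neq1$ to a preimage of $\beta(\xi)$. Send finitely many other elements of $X$ to generators of a dense subgroup of $\ker(\alpha)$, and send the rest to $1$. This defines a proper solution, so $\Phi$ has the embedding property. Moreover $k[\Phi]$ has countable dimension, since there are only countably many morphisms $\Phi\to\Gl_n$.

Now suppose that $\Gamma$ also has the embedding property. Consider an isomorphism $\theta$ from a finitely generated Hopf subalgebra of $k[\Gamma]$ to one of $k[\Phi]$. The embedding property of $\Phi$ says that $\theta$ extends to an embedding into $k[\Phi]$ of any larger finitely generated Hopf subalgebra. So we can extend $\theta$ to make its domain contain any given element of $k[\Gamma]$. By symmetry, we can make its range contain any given element of $k[\Phi]$. Start with the identity of $k$ and alternate between these two steps, running through countable bases of $k[\Gamma]$ and $k[\Phi]$. The union is an isomorphism of Hopf algebras $k[\Gamma]\to k[\Phi]$.
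\end{proof}

\subsection{Differential Galois theory}

Our reference is \cite{vdPS03}. Let $(K,\de)$ be a differential field with field of constants $k$. Let $\Kt$ be the Picard-Vessiot extension for the family of all linear differential equations over $K$. The \emph{absolute differential Galois group} of $K$ is $\Gamma=\gal(\Kt/K)$. Its $k$-points are the differential automorphisms of $\Kt/K$, and their fixed field is $K$. The field $\Kt$ contains an algebraic closure $\Kb$ of $K$, and the finite quotients of $\Gamma$ are those of $\gal(\Kb/K)$.

If $Y\in\Gl_n(\Kt)$ is a fundamental matrix of an equation $\de(y)=Ay$ with $A\in K^{n\times n}$, then
\[
\rho_Y(\sigma)=Y^{-1}\sigma(Y)
\]
defines a morphism $\rho_Y\colon\Gamma\to\Gl_n$. Its image is the differential Galois group of the equation. Every morphism $\Gamma\to\Gl_n$ has this form (\cite[Theorem~2.33]{vdPS03}). By the torsor theorem (\cite[Theorem~1.28]{vdPS03}), the closed subscheme $\Spec K[Y,\det(Y)^{-1}]$ of $\Gl_{n,K}$ is a torsor under $\rho_Y(\Gamma)$, acting by right multiplication. In particular, the dimension of a differential Galois group is the Krull dimension of the Picard-Vessiot ring.

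A \emph{differential embedding problem of finite type} consists of an epimorphism $\alpha\colon G\twoheadrightarrow H$ of algebraic groups and a Picard-Vessiot extension $L/K$ with group $H$. A \emph{proper solution} is a Picard-Vessiot extension of $K$ with group $G$ that contains $L$, such that restriction to $L$ is $\alpha$. Every Picard-Vessiot extension of $K$ embeds into $\Kt$. So by the Galois correspondence, all these problems have proper solutions if and only if $\Gamma$ has the embedding property. We thus recover \cite[Corollary~3.9]{BHHW21a}:

\begin{cor}\label{cor: criterion}
For countable $K$, the group $\Gamma$ is free on a countably infinite set if and only if all differential embedding problems of finite type over $K$ have proper solutions.
\end{cor}

\begin{proof}
There are countably many equations over $K$, so $k[\Gamma]$ has countable dimension. Apply Proposition~\ref{prop: Iwasawa}.
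\end{proof}

Let $F$ be any differential field with field of constants $k$. For $g\in\Gl_n(F)$ and $A\in F^{n\times n}$ put
\[
\ell(g)=\de(g)g^{-1},\qquad g[A]=\ell(g)+gAg^{-1}.
\]
The second formula defines an action of $\Gl_n(F)$ by affine maps, and $\ell(gY)=g[\ell(Y)]$. We write $\fg,\fh,\fn$ for the Lie algebras of algebraic groups $G,H,N$ over $k$, and $\fg(F)=\fg\otimes_kF$. Let $\alpha\colon G\to H$ be a morphism of matrix groups and $g\in G(F)$. Since $g+t\,\de(g)$ is a point of $G$ over $F[t]/(t^2)$, we have $\ell(g)\in\fg(F)$ and $\ell(\alpha(g))=d\alpha(\ell(g))$. Consequently
\begin{equation}\label{eq: gauge}
g[A]\in\fg(F)\quad\text{and}\quad d\alpha(g[A])=\alpha(g)[d\alpha(A)]\qquad\text{for } A\in\fg(F).
\end{equation}

The next lemma is standard; for (a) compare \cite[Proposition~1.31]{vdPS03}.

\begin{lemma}\label{lemma: standard}
Consider an equation $\de(y)=Ay$ with $A\in F^{n\times n}$.
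\begin{enumerate}[(a)]
\item Suppose that $A\in\fg(F)$ for a closed subgroup $G$ of $\Gl_n$. If the equation has a fundamental matrix in $\Gl_n(F)$, then it has one in $G(F)$.
\item The dimension of the differential Galois group does not increase when $F$ is replaced by a differential field $F_1\supseteq F$ with algebraically closed, possibly larger, field of constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\de$ to $F[\Gl_n]=F[T,\det(T)^{-1}]$ by $\de(T)=AT$. The Picard-Vessiot ring $R$ is isomorphic to the quotient of this ring by any maximal differential ideal.

(a) Here $R=F$. The vector field $T\mapsto AT$ is tangent to $G$, and $G$ is defined over the constants, so the ideal of $G$ in $F[\Gl_n]$ is a differential ideal. Choose a maximal differential ideal containing it. The image of $T$ in the quotient is the required matrix.

(b) A quotient of $R\otimes_FF_1$ by a maximal differential ideal is a Picard-Vessiot ring over $F_1$. Its Krull dimension is at most that of $R$.
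\end{proof}

\subsection{Ordinary Galois theory of $k(x)$}\label{subsec: classical}

From now on $K=k(x)$ and $\de=d/dx$. We use the following two classical results.

\medskip

\noindent\textbf{Riemann's existence theorem} (\cite[Exp.~XIII, Cor.~2.12]{Gro71}). \emph{Let $S\subseteq k$ be finite, and let $K_S\subseteq\Kb$ be the maximal extension of $K$ unramified outside $S\cup\{\infty\}$. Then $\gal(K_S/K)$ is the free profinite group on elements $\tau_s$, $s\in S$, where $\tau_s$ generates an inertia group above $s$.}

\medskip

\noindent\textbf{Springer's theorem} (\cite[III.2.4, Corollary~2 to Theorem~3]{Ser97}). \emph{For an epimorphism $G\twoheadrightarrow H$ of algebraic groups, the map of Galois cohomology sets $H^1(K,G)\to H^1(K,H)$ is surjective.}

\medskip

Springer's theorem holds over every perfect field of dimension at most one, and $K$ is such a field by Tsen's theorem. As $G(\Kb)\to H(\Kb)$ is surjective, it follows that every continuous cocycle $\gal(\Kb/K)\to H(\Kb)$ is the image of a continuous cocycle with values in $G(\Kb)$.

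\section{Small residues and Matzat's conjecture}

In this section $\Gamma$ is the absolute differential Galois group of $K=k(x)$. We construct weak solutions in Proposition~\ref{prop: lift} and enlarge their images in Proposition~\ref{prop: enlarge}. The two theorems from the introduction are then deduced in Section~\ref{subsec: proper}.

\subsection{Weak solutions}

\begin{prop}\label{prop: lift}
Let $\alpha\colon G\twoheadrightarrow H$ be an epimorphism of algebraic groups. For every morphism $\beta\colon\Gamma\to H$ there is a morphism $\rho\colon\Gamma\to G$ with $\alpha\rho=\beta$.
\end{prop}

\begin{proof}
Embed $G\subseteq\Gl_n$ and $H\subseteq\Gl_m$, and write $\beta=\rho_U$. Choose a point $u\in\Gl_m(\Kb)$ of the torsor $\Spec K[U,\det(U)^{-1}]$. Then $U=uh$ with $h\in H(\Kt)$, and $\sigma\mapsto u^{-1}\sigma(u)$ is a cocycle of $\gal(\Kb/K)$ with values in $H(\Kb)$. By Springer's theorem it lifts to a cocycle $\sigma\mapsto c_\sigma\in G(\Kb)$. By Hilbert's Theorem~90 for $\Gl_n$, there is a matrix $b\in\Gl_n(\Kb)$ with $c_\sigma=b^{-1}\sigma(b)$. Thus
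\[
\sigma(b)=b\,c_\sigma,\qquad \sigma(u)=u\,\alpha(c_\sigma).
\]

Put $P=\ell(h)$. Since $u[P]=\ell(U)$ has entries in $K$, we have $P\in\fh(\Kb)$ and $\alpha(c_\sigma)[\sigma(P)]=P$. The map $d\alpha$ is surjective, so
\[
\mathcal{A}=\{\,b[Q]\mid Q\in\fg(\Kb),\ d\alpha(Q)=P\,\}
\]
is a non-empty affine subspace of $\Kb^{n\times n}$. It is stable under $\gal(\Kb/K)$. Indeed, $\sigma(b[Q])=b[c_\sigma[\sigma(Q)]]$, and by \eqref{eq: gauge} the matrix $c_\sigma[\sigma(Q)]$ lies in $\fg(\Kb)$ and maps to $P$. Averaging the finitely many conjugates of an element of $\mathcal{A}$, we obtain an element $A=b[Q]$ of $\mathcal{A}$ with entries in $K$.

The equation $\de(y)=Ay$ has a fundamental matrix over $\Kt$. Multiplying it by $b^{-1}$ gives one for $\de(y)=Qy$. So by Lemma~\ref{lemma: standard}(a) there is a $g\in G(\Kt)$ with $\ell(g)=Q$. Then $\ell(\alpha(g))=P=\ell(h)$, and hence $\alpha(g)^{-1}h\in H(k)$. After multiplying $g$ on the right by an element of $G(k)$, we may assume that $\alpha(g)=h$. Now $bg$ is a fundamental matrix of $\de(y)=Ay$. The morphism $\rho=\rho_{bg}$ is given by $\rho(\sigma)=g^{-1}c_\sigma\sigma(g)$, so it takes values in $G$, and
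\[
\alpha(\rho(\sigma))=h^{-1}u^{-1}\sigma(u)\sigma(h)=U^{-1}\sigma(U)=\beta(\sigma).\qedhere
\]
\end{proof}

\subsection{Poles with small residues}

For an open disc $D\subseteq\C$, let $\MM(D)$ be the differential field of meromorphic functions on $D$.

\begin{lemma}\label{lemma: residues}
Let $C\in\MM(D)^{n\times n}$ be holomorphic except for simple poles at $d$ distinct points $a_1,\dots,a_d$, with $\C$-linearly independent residues $R_1,\dots,R_d$. Let $\Lambda\subseteq\C$ be the $\QQ$-span of the eigenvalues of all the $R_j$. If $\eps\in\C^\times$ is sufficiently small and $1/\eps\notin\Lambda$, then the differential Galois group $\mathcal{G}$ of $\de(y)=\eps Cy$ over $\MM(D)$ has dimension at least $d$.
\end{lemma}

\begin{proof}
Fix a base point in $D\smallsetminus\{a_1,\dots,a_d\}$. For each $j$, fix a loop $w_j$ in this set that runs to a point near $a_j$, circles $a_j$ once counterclockwise, and returns the same way. Let $Z$ be the local fundamental matrix with value $I$ at the base point, and use it to embed $\mathcal{G}$ into $\Gl_n(\C)$. Analytic continuation along $w_j$ takes $Z$ to $ZM_j$ for a constant matrix $M_j=M_j(\eps)$. It is a differential automorphism of $\MM(D)(Z)$ over $\MM(D)$, so $M_j\in\mathcal{G}$.

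Picard iteration along $w_j$ gives
\[
M_j=I+\eps\int_{w_j}C\,dx+O(\eps^2)=I+2\pi i\eps R_j+O(\eps^2).
\]
For small $\eps\neq 0$, define $L_j=(2\pi i\eps)^{-1}\log M_j$ by the logarithm series. Then $L_j=R_j+O(\eps)$, so $L_1,\dots,L_d$ are linearly independent for small $\eps$. It suffices to show that they lie in the Lie algebra of $\mathcal{G}$.

The condition $1/\eps\notin\Lambda$ says that $\eps\Lambda$ contains no non-zero integer. In particular, no two eigenvalues of $\eps R_j$ differ by a non-zero integer. Hence near $a_j$ there is a fundamental matrix $W(x)(x-a_j)^{\eps R_j}$ with $W$ holomorphic and invertible (\cite[Chapter~4, Theorem~4.1]{CL55}). So $M_j$ is conjugate to $\exp(2\pi i\eps R_j)$. As $\eps$ is small, it follows that $L_j$ is conjugate to $R_j$, and thus its eigenvalues lie in $\Lambda$.

Let $f$ be a regular function on $\Gl_n(\C)$ that vanishes on $\mathcal{G}$. For $t\in\C$ we can write
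\[
f\big(\exp(2\pi i\eps tL_j)\big)=\sum_{\lambda\in\Lambda}p_\lambda(t)\,e^{2\pi i\eps\lambda t},
\]
a finite sum with polynomials $p_\lambda$. The left side vanishes for $t\in\ZZ$, where it equals $f(M_j^t)$. The numbers $e^{2\pi i\eps\lambda}$ are pairwise distinct, again because $\eps\Lambda$ contains no non-zero integer. The functions $t\mapsto t^rz^t$ on $\ZZ$, for $r\geq0$ and $z\in\C^\times$, are linearly independent, so all $p_\lambda$ are zero. Therefore $\exp(2\pi i\eps tL_j)\in\mathcal{G}$ for all $t\in\C$, and $L_j$ lies in the Lie algebra of $\mathcal{G}$.
\end{proof}

\begin{prop}\label{prop: enlarge}
Assume that $k\subseteq\C$. Let $N$ be a connected closed normal subgroup of an algebraic group $G$, and let $\rho_0\colon\Gamma\to G$ be a morphism. Then there is a morphism $\rho\colon\Gamma\to G$ that agrees with $\rho_0$ modulo $N$ and whose image contains $N$.
\end{prop}

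\begin{proof}
Embed $G\subseteq\Gl_n$ and write $\rho_0=\rho_Y$. Put $A=\ell(Y)\in K^{n\times n}$, $F=K(Y)$ and $d=\dim N$. Since $\sigma(Y)=Y\rho_0(\sigma)$ and $G$ normalizes $\fn$, the subspace $Y\fn(\Kt)Y^{-1}$ of $\Kt^{n\times n}$ is stable under $\Gamma(k)$. Its basis $B_1,\dots,B_d$ in reduced echelon form is unique, hence fixed by $\Gamma(k)$. Thus
\[
B_j\in K^{n\times n}\quad\text{and}\quad C_j:=Y^{-1}B_jY\in\fn(F).
\]

Choose $a\in k$ and a disc $D$ centered at $a$ such that $A$ and the $B_j$ are holomorphic on $D$ and the $B_j(a)$ are linearly independent. The fundamental matrix of $\de(y)=Ay$ on $D$ with value $I$ at $a$ has Taylor coefficients in $k$. The field it generates over $K$ lies in $k((x-a))$, so it has no new constants and is a Picard-Vessiot extension. By uniqueness, we may identify this field with $F$. Then $F\subseteq\MM(D)$, and $Y$ is holomorphic and invertible on $D$. So the $C_j$ are holomorphic on $D$, and $C_1(a),\dots,C_d(a)$ are linearly independent.

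Since $k$ is dense in $\C$, there are distinct points $a_1,\dots,a_d\in k\cap D$ so close to $a$ that $C_1(a_1),\dots,C_d(a_d)$ are still linearly independent. Lemma~\ref{lemma: residues} then applies to
\[
C=\sum_{j=1}^d\frac{C_j}{x-a_j}\in\fn(F).
\]
The space $\Lambda$ of that lemma is finite dimensional over $\QQ$, whereas $k$ is not. Choose $\mu\in k\smallsetminus\Lambda$ and put $\eps=1/(r\mu)\in k$ for a large integer $r$. By Lemmas~\ref{lemma: residues} and~\ref{lemma: standard}(b), the differential Galois group of $\de(y)=\eps Cy$ over $F$ has dimension at least $d$.

The matrix
\[
Y[\eps C]=A+\eps\sum_{j=1}^d\frac{B_j}{x-a_j}
\]
has entries in $K$. So the equation it defines has a fundamental matrix over $\Kt$, and hence so does $\de(y)=\eps Cy$. By Lemma~\ref{lemma: standard}(a) there is a $Z\in N(\Kt)$ with $\ell(Z)=\eps C$. Then $\ell(YZ)=Y[\eps C]\in K^{n\times n}$, and we put $\rho=\rho_{YZ}$. Explicitly,
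\[
\rho(\sigma)=Z^{-1}\rho_0(\sigma)\,\sigma(Z).
\]
So $\rho$ takes values in $G$ and agrees with $\rho_0$ modulo $N$.

Every differential automorphism of $F(Z)/F$ extends to some $\sigma\in\Gamma(k)$, and for such $\sigma$ we have $\rho(\sigma)=Z^{-1}\sigma(Z)\in N(k)$. Therefore $\rho(\Gamma)\cap N$ contains the differential Galois group of $\de(y)=\eps Cy$ over $F$. That group has dimension at least $d=\dim N$, and $N$ is connected, so $N\subseteq\rho(\Gamma)$.
\end{proof}

\subsection{Proper solutions and freeness}\label{subsec: proper}

\begin{theo}\label{theo: embedding}
Let $k$ be an algebraically closed subfield of $\C$. Then $\Gamma$ has the embedding property. Equivalently, all differential embedding problems of finite type over $k(x)$ have proper solutions.
\end{theo}

\begin{proof}
Let $\alpha\colon G\twoheadrightarrow H$ and $\beta\colon\Gamma\twoheadrightarrow H$ be given, with $G$ algebraic. Put $N=\ker(\alpha)$, and let $\bar\alpha\colon G/G^0\twoheadrightarrow H/H^0$ and $\bar\beta\colon\Gamma\twoheadrightarrow H/H^0$ be the induced maps.

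The map $\bar\beta$ factors through $\gal(K_{S_0}/K)$ for some finite set $S_0\subseteq k$. Enlarge $S_0$ to a set $S\subseteq k$ by adding $|\ker(\bar\alpha)|$ points, and take free generators $\tau_s$ of $\gal(K_S/K)$ as in Riemann's existence theorem. Then $\bar\beta(\tau_s)=1$ for $s\notin S_0$. Send these $\tau_s$ onto $\ker(\bar\alpha)$, and send each remaining $\tau_s$ to a preimage of $\bar\beta(\tau_s)$. This defines an epimorphism $\gamma\colon\Gamma\twoheadrightarrow G/G^0$ with $\bar\alpha\gamma=\bar\beta$.

Since $\alpha(G^0)=H^0$, the natural map $G\to H\times_{H/H^0}G/G^0$ is an epimorphism. By Proposition~\ref{prop: lift}, the morphism $(\beta,\gamma)$ from $\Gamma$ to this fiber product lifts to a morphism $\rho_0\colon\Gamma\to G$.

Apply Proposition~\ref{prop: enlarge} to $\rho_0$ and the normal subgroup $N^0$ of $G$. As $N^0\subseteq N\cap G^0$, the resulting morphism $\rho$ still lifts both $\beta$ and $\gamma$. Its image contains $N^0$ and maps onto $H$. So the image has dimension $\dim N+\dim H=\dim G$, and hence contains $G^0$. It also maps onto $G/G^0$, and therefore $\rho(\Gamma)=G$.
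\end{proof}

\begin{theo}\label{theo: Matzat}
Let $k$ be a countable algebraically closed field of characteristic zero, for example one of countably infinite transcendence degree over $\QQ$. Then the absolute differential Galois group of $k(x)$ is free on a countably infinite set.
\end{theo}

\begin{proof}
The field $k$ embeds into $\C$, so Theorem~\ref{theo: embedding} applies. Since $k(x)$ is countable, the assertion follows from Corollary~\ref{cor: criterion}.
\end{proof}

\end{document}
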